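# Collision-free hyperchaotic path planning for multi-quadrotor 3D boundary surveillance with asymptotically optimal accuracy and flight time

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyperchaotic maps can give each quadrotor of a surveillance team its own unpredictable waypoints, but they do not keep the quadrotors apart. This paper develops a planner under which $N$ quadrotors follow arbitrary waypoint sequences and never come closer than a distance $\delta$. Each quadrotor uses only its label, its own waypoints and a common clock, so independent generators give mutually independent trajectories. The waypoints are met to within $(\kappa+o(1))\delta N^{1/3}$, where $0.622<\kappa<0.628$ is determined by the packing and covering densities of space. No planner using this information has a smaller constant. Under limits on velocity, acceleration, jerk and snap, legs much longer than $\delta N^{1/3}$ take $1+o(1)$ times the minimum time of a lone quadrotor. If communication is allowed, well-separated waypoints can be reached exactly in $1+\varepsilon$ times the optimal time, with a separation that does not depend on $N$.

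## 1 Introduction

A patrol that repeats itself is easy to evade, and this has led to the use of chaotic maps in boundary surveillance. Curiac and Volosencu [2] treated planar boundaries, and Gohari et al. [3] treated a quadrotor driven by the Hénon map. Harisankar, Kaushik and Muni [1] then slid the attractor of a non-autonomous discrete memristor hyperchaotic (NDMH) map along a helix. They proposed that many quadrotors share this contour by starting the map from different initial conditions.

The limitation of [1] is that it gives no bound on the distance between quadrotors. Orbits that diverge on a bounded attractor can approach each other again, and the paths between waypoints can cross. Giving each quadrotor its own parallel plane removes the danger, but displaces the waypoints by a distance of order $\delta N$. Other surveillance schemes move the team as one formation, along Lissajous curves [4] or with chaotic pacing [5], so the trajectories are not independent.

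More is known for centralized planning. Demaine et al. [6] reconfigure well-separated, speed-limited discs within a constant factor of the optimal time, and Yu [7] treats higher-dimensional grids. Guo and Yu [8] obtain asymptotic ratios between 1 and 1.5 for random grid instances. The approximation scheme of Bandyapadhyay et al. [9] takes time exponential in the number of robots. Li, Zhang and Zardini [10] certify safety for large fleets with bounded acceleration, but aim at feasibility rather than a bound on flight time. Methods without communication, such as [11], rely on observing the other vehicles. Closest in spirit to this paper is rhythmic control [12, 13], in which a preset timetable keeps traffic apart on a fixed network.

The main contributions are:

- **Guaranteed separation.** An explicit planner keeps the quadrotors apart for all waypoint sequences, without communication or mutual sensing (Theorem 5.1).
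- **Optimal accuracy and time.** A refinement attains the optimal leading constants for waypoint error and flight time simultaneously (Theorems 5.1 and 5.2).
- **Exact waypoints with communication.** For sufficiently separated waypoints, the constant factor of [6] becomes $1+\varepsilon$, and derivative limits of any order are allowed (Theorem 5.3).
- **Optimal team size.** A surveillance window of radius $R$ supports order $(R/\delta)^3$ independent hyperchaotic quadrotors (Corollary 5.4). Waypoints confined to one plane, as in [1], allow at most order $(R/\delta)^2$.

Three ingredients are borrowed. Routing one binary digit at a time comes from switching networks [14]. Xu et al. [15] used the geometric decay of move times in a divide-and-conquer rearrangement of atom arrays. The matrix in Lemma 3.3 comes from the construction of spreads in finite geometry [16].

Section 2 states the problem, Section 3 constructs the manoeuvres, and Section 4 relates them to quadrotor dynamics. Section 5 proves the main results. Section 6 discusses practical use, and Section 7 concludes.

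## 2 Description of the problem

### 2.1 Hyperchaotic waypoints

Let $\Gamma_n$ be points on the guiding contour, and let $\hat x_n,\hat y_n$ be an orthonormal basis of the normal plane at $\Gamma_n$. Following [1], quadrotor $i$ has waypoints

$$w_i(n)=\Gamma_n+\xi_i(n)\hat x_n+\zeta_i(n)\hat y_n,\qquad \xi_i(n)^2+\zeta_i(n)^2\le R^2. \tag{2.1}$$

The pairs $(\xi_i(n),\zeta_i(n))$ come from a scaled orbit of a map such as the NDMH map.

A generator with an exactly known law is the classical map $(\xi,\zeta)\mapsto(B\xi,B\zeta)\bmod1$, for an integer $B\ge2$. Both of its Lyapunov exponents equal $\ln B$. For a uniform seed, the leading base-$B$ digits of the iterates select independent uniform points of a $B\times B$ grid, which can be placed in the window. Call this the *Bernoulli generator*.

Suppose that the quadrotors start together and fly through their waypoints exactly. An area count shows that two of them are closer than $\delta$ whenever $N>(1+2R/\delta)^2$. With independent Bernoulli generators, even two quadrotors almost surely choose the same waypoint at some step. Some displacement of the waypoints must therefore be allowed.

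### 2.2 Kinematic limits and relative motion

Fix $k\ge1$ and limits $M_1,\dots,M_k\in(0,\infty]$ with $M_k<\infty$. A trajectory $x$ is *admissible* if $x^{(k-1)}$ is Lipschitz and $|x^{(j)}|\le M_j$ almost everywhere for $1\le j\le k$. It is *at rest* when its derivatives of orders $1,\dots,k-1$ vanish. Admissible pieces can be joined at rest. Throughout, $C$ denotes constants that depend only on $k$.

A *profile for distance $d$* is a scalar function $s$, going from $0$ at rest to $1$ at rest, such that $d\cdot s$ is admissible. Let $T(d)$ be the least time of a rest-to-rest flight between points at distance $d$. Projection onto the line through the endpoints and the Arzelà–Ascoli theorem show that a profile attains $T(d)$.

A profile for $d$ also serves for smaller distances. For $\lambda\ge1$, the function $s(t/\lambda)$ is a profile for $\lambda d$. Hence $T$ is nondecreasing and $T(\lambda d)\le\lambda T(d)$.

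Put $U(d)=\max_j(d/M_j)^{1/j}$. Then

$$U(\lambda d)\le\lambda^{1/k}U(d)\quad(\lambda\le1),\qquad U(\lambda d)\le\lambda U(d)\quad(\lambda\ge1). \tag{2.2}$$

Let $\sigma$ be the polynomial with $\sigma(0)=0$, $\sigma(1)=1$ and $\sigma'$ proportional to $t^{k-1}(1-t)^{k-1}$. For $k=3$ it is a quintic, as used in [1]. Put $c=\max_{1\le j\le k}\max_{[0,1]}|\sigma^{(j)}|^{1/j}\ge1$. Then $\sigma(t/(cU(d)))$ is a monotone profile for $d$. Together with Taylor's formula at the starting time, this gives

$$U(d)\le T(d)\le cU(d). \tag{2.3}$$

In a *move of size $d$*, every quadrotor flies a straight displacement of length at most $d$, possibly zero, using this common profile. The move lasts $cU(d)$, whichever displacements are chosen. A joint motion is *safe* if all distances between quadrotors are always at least $\delta$.

**Definition 2.1.** An *oblivious planner* with error $r$ and leg time $\tau$ assigns an admissible trajectory to each label $i\le N$ and each sequence $w(0),w(1),\ldots\in\mathbb R^3$ with steps of length at most $D$. At time $n\tau$ the trajectory must be at rest within distance $r$ of $w(n)$. The joint motion must be safe for every choice of the $N$ sequences.

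### 2.3 Packing and covering constants

Let $\omega=4\pi/3$. Two published results are used.

1. By Hales's theorem [17], a large cube or ball of volume $V$ contains at most $(\sqrt2+o(1))V/\delta^3$ points at mutual distances at least $\delta$.
2. Let $\rho_n$ be the least radius for which $n$ equal balls cover the unit cube. Then $n\omega\rho_n^3$ converges to the covering density $\theta$ of space [18, §10]. It satisfies $1.43<\theta\le5\sqrt5\pi/24<1.464$ [19, 20].

Define

$$\kappa=2^{-1/6}(\theta/\omega)^{1/3},\qquad \ell=\delta N^{1/3},\qquad h=\sqrt2\,\delta.$$

The bounds on $\theta$ give $0.622<\kappa<0.628$.

## 3 Methodology

Each quadrotor owns a periodic set of resting places, interleaved with those of the others. It travels between them in synchronized moves whose safety does not depend on what the others choose.

### 3.1 Private lattices

**Lemma 3.1 (shunt).** Let the quadrotors occupy distinct sites of $h\mathbb Z^3$, and let $d\ne0$ be a multiple of $h$. Suppose that some of them are to be displaced by $de_1$, the rest stay, and the resulting sites are distinct. This can be done safely in three moves of size $|d|$. The same holds for the other axes.

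*Proof.* The movers fly successively by $\frac h2(e_2+e_3)$, by $de_1$, and by $-\frac h2(e_2+e_3)$. Only the distance between a mover and a non-mover changes.

In the first move, their relative position is $h\big(z+\frac\lambda2(e_2+e_3)\big)$ with $z\in\mathbb Z^3\setminus\{0\}$ and $0\le\lambda\le1$. There are three cases.

- If $z_1\ne0$, its length is at least $h$.
- If $z_2$ and $z_3$ are both nonzero, its squared length is at least $h^2/2$.
- If exactly one of them is nonzero, its squared length is at least $h^2\big((1-\lambda/2)^2+(\lambda/2)^2\big)\ge h^2/2$.

In the second move, the last two relative coordinates are odd multiples of $h/2$. The third move is the time reversal of a first move from the final sites. In all cases the distance is at least $h/\sqrt2=\delta$. ∎

Let $P=mh$ with $m$ odd. *Private lattices* of period $P$ are distinct cosets $\Lambda_1,\dots,\Lambda_N$ of $P\mathbb Z^3$ in $h\mathbb Z^3$. Quadrotors on their own lattices automatically occupy distinct sites.

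**Lemma 3.2 (binary routing).** Let $E\ge P$. Each quadrotor $i$ can travel between any two points of $\Lambda_i$ at sup-norm distance at most $E$, safely and without knowing the other choices. The common duration is at most $CU(E)$, and each quadrotor stays within $CE$ of its start.

*Proof.* Choose $J$ with $E<2^JP\le2E$. Each coordinate of the displacement can be written as

$$P\Big(-b_J2^J+\sum_{j<J}b_j2^j\Big),\qquad b_j\in\{0,1\}.$$

Perform one shunt for each axis and each digit. A quadrotor takes part when its own digit is 1. Every shunt ends on the private lattices, so Lemma 3.1 applies. By (2.2), the total time is

$$9c\sum_{j=0}^JU(2^jP)\le\frac{9c\,U(2E)}{1-2^{-1/k}}\le CU(E).$$

Each coordinate changes by at most $2^JP+h/2$ at any time. ∎

### 3.2 Express flight

Binary routing loses a constant factor in time. To remove this loss, quadrotors with different headings must fly through one another at full speed.

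Let $p$ be prime. The map $t\mapsto t^3-t$ on $\mathbb F_p$ vanishes at both $0$ and $1$, so it omits some value $\alpha$. Represent $\alpha$ by an integer and set

$$A(v_1,v_2,v_3)=(\alpha v_3,\ v_1+v_3,\ v_2).$$

The characteristic polynomial of $A$ is $t^3-t-\alpha$, so $A$ has no eigenvector over $\mathbb F_p$. For $v\in\mathbb Z^3$, let $o(v)\in[0,1)^3$ be the coordinatewise fractional part of $Av/p$.

**Lemma 3.3 (express flight).** Let the quadrotors occupy distinct sites of $H\mathbb Z^3$, and let $G$ be a multiple of $H$. Suppose that they choose vectors $v_i\in\mathbb Z^3$ with $\|v_i-v_j\|_\infty<p$ and $|v_i-v_j|\le K$, where $K\ge1$. Consider three steps:

1. a move by $Ho(v_i)$;
2. a flight by $Gv_i$, with any common profile;
3. a move by $-Ho(v_i)$.

Steps 1 and 2 keep all distances at least $H/(pK)$ and end at distinct points of $(H/p)\mathbb Z^3$. Step 3 keeps the same distance bound if the final sites are distinct.

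*Proof.* During step 1, each quadrotor stays in the cube $[0,H-H/p]^3$ attached to its site. Different cubes are at least $H/p$ apart. The same argument applies to step 3.

For step 2, put $u=v_i-v_j$. If $u=0$, the relative position is a constant nonzero vector of $H\mathbb Z^3$. Otherwise it has the form

$$X=H(z+Au/p+\lambda u),\qquad z\in\mathbb Z^3,\ \lambda\in\mathbb R.$$

Therefore

$$X\times u=\frac Hp\,(pz+Au)\times u.$$

The integer vector $(pz+Au)\times u$ is congruent to $Au\times u$ modulo $p$. This is nonzero, because $u\not\equiv0$ and $u$ is not an eigenvector of $A$. Thus $|X|\,|u|\ge H/p$. The endpoints lie in $(H/p)\mathbb Z^3$, and they are distinct because the distances are positive. ∎

**Proposition 3.4 (transfer).** Let $D\ge P$, and let $s$ be a profile for $D$ with duration $T_s$. Each quadrotor $i$ can travel between any $y,z\in\Lambda_i$ with $|z-y|\le D$, safely and without knowing the other choices. The common duration is at most

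$$\big(1+C(P/D)^{1/(3k)}\big)T_s.$$

If $0\le s\le1$, the quadrotor stays within $C(PD^2)^{1/3}$ of the segment $[y,z]$.

*Proof.* Put $Q=(D/P)^{1/3}$. By Bertrand's postulate there is a prime $p\in(Q,2Q]$. Choose a power of two $q\in[2p^2,4p^2)$, and set $H=qh$ and $G=qP$. Then

$$D/G<p/2,\qquad G<16D/Q.$$

Since $q$ and $m$ are coprime, the Chinese remainder theorem shows that $\Lambda_i\cap H\mathbb Z^3$ is a coset of $G\mathbb Z^3$. Call its points the *stations* of quadrotor $i$. Let $v$ be $(z-y)/G$ with each coordinate rounded towards zero. Then $G|v|\le D$ and $|v|<p/2$.

The quadrotor proceeds as follows.

1. It goes to the station nearest to $y$, using Lemma 3.2 with $E=2G$.
2. It performs the three steps of Lemma 3.3 with vector $v$ and profile $s$.
3. It goes to $z$, using Lemma 3.2 with $E=2G$.

The second phase begins and ends at the quadrotor's own stations, so both sets of sites are distinct. With $K=p$, all distances in it are at least $H/p^2\ge\delta$. It ends within sup-norm distance $3G/2$ of $z$, so the third phase is possible.

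The total time is at most $T_s+CU(G)$. By (2.2) and (2.3),

$$U(G)\le16Q^{-1/k}U(D)\le16Q^{-1/k}T_s.$$

During the long flight with $0\le s\le1$, the position is within $CG$ of $y+s(t)(z-y)$. At other times it is within $CG$ of $y$ or $z$. Finally, $D/Q=(PD^2)^{1/3}$. ∎

### 3.3 Dense berths

Cubic lattices are inefficient both as packings and as coverings. The next construction gives each quadrotor a nearly optimal covering, while the union of these coverings is nearly a densest packing.

**Proposition 3.5.** Let $\eta>0$ and $N\ge N_\eta$. There are private lattices $\Lambda_i$ of period $P\le C_\eta\ell$, and sets of *berths* $X_i$, with the following properties.

1. Every point of space is within $(\kappa+\eta)\ell$ of each $X_i$.
2. Starting from arbitrary berths, each quadrotor $i$ can reach $\Lambda_i$ safely and without knowing the other positions. The common duration is at most $C_\eta U(P)$, and each stays within $CP$ of its start.

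Here $C_\eta$ depends only on $\eta$ and $k$.

*Proof.* **Layout.** Fix a large even integer $a$, and set

$$n=a^3,\qquad b=a^2/4,\qquad f=\big\lceil(N/4)^{1/3}/b\big\rceil+1,\qquad \beta=fh,\qquad L=ab\beta.$$

Let $P=L+\gamma$, where $\gamma\in\{4\beta,4\beta+h\}$ is chosen to make $P/h$ odd.

Divide the *stack* $[0,L)^3$ into $b^3$ cubic cells. Divide each cell into $n$ cubic *bricks* of side $\beta$, numbered $1,\dots,n$. Let $y_1,\dots,y_n$ be the centres of balls of radius $\rho_n$ that cover the unit cube.

For each *colour* $\chi\in\{0,\dots,b-1\}^3$, let $y_{j,\chi}\in[0,1)^3$ be $y_j+\chi/b$ reduced modulo $\mathbb Z^3$. Give colour $\chi$ to brick $j$ of the cell containing $Ly_{j,\chi}$. For fixed $j$, this is a bijection between colours and cells, so every brick receives exactly one colour. Repeat the layout with period $P$ along all three axes.

Let $F$ consist of the points of the face-centred cubic lattice

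$$\{\tfrac h2z:\ z\in\mathbb Z^3,\ z_1+z_2+z_3\text{ even}\}$$

that lie in $[0,\beta-h]^3$. These points are at least $\delta$ apart, and $|F|\ge4(f-1)^3$. Hence $b^3|F|\ge N$, and each quadrotor can be given its own pair $(\chi,\varphi)$ with $\varphi\in F$. Its berths are the points at offset $\varphi$ from the lower corners of the bricks of colour $\chi$. Berths in different bricks are at least $h$ apart.

**Covering radius.** For fixed $\chi$, the balls of radius $P\rho_n$ about the points $P(y_{j,\chi}+\mathbb Z^3)$ cover space. Each centre is within $\sqrt3(L/b+\gamma)$ of a berth of every quadrotor of that colour. Since $\gamma\le5L/(ab)$, every point is within

$$P\rho_n+\sqrt3(L/b+\gamma)\le L\big(\rho_n+O(a^{-2})\big)$$

of each $X_i$.

For fixed $a$, we have $L/\ell\to2^{-1/6}a$ as $N\to\infty$. As $a\to\infty$, we have $a\rho_{a^3}\to(\theta/\omega)^{1/3}$. Choosing first $a$ and then $N_\eta$ proves property 1 and the bound on $P$.

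**Private lattices.** The layer $[0,L)^2\times[L+2\beta,L+4\beta)$ splits into $(ab/2)^2=b^3$ cubes of side $2\beta$. Assign one such *slot* to each colour. For the pair $(\chi,\varphi)$, let $\Lambda_i$ be the coset of $P\mathbb Z^3$ through the point at offset $2\varphi$ from the lower corner of slot $\chi$. Since $2F\subset h\mathbb Z^3\cap[0,2\beta-2h]^3$, these are distinct cosets in $h\mathbb Z^3$.

**Unpacking.** Process the $(ab)^3$ bricks of the stack one at a time, in order of nonincreasing height. All periodic copies of a brick are processed together. Heights below are taken modulo $P$.

Quadrotors in unprocessed bricks wait at heights in $[0,L-h]$. Those already processed wait on their private lattices, at heights in $[L+2\beta,P-2h]$. Waiting quadrotors are therefore at least $\delta$ apart. The quadrotors in the current brick do the following.

1. They rise by a common displacement until the bottom of the brick is at height $L$. The bricks above it in its stack have been emptied. Other columns are at horizontal distance at least $h$, and the movers remain below height $L+\beta$. This step is safe.

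2. In one move, they carry the corner of the brick horizontally to the point below the corner of their slot, while changing their offsets from $\varphi$ to $2\varphi$. Distances within one copy of the brick increase. Movers in different copies remain at least $P-2\beta$ apart. Their heights stay in $[L,L+2\beta-2h]$, so they avoid all waiting quadrotors.

3. They are now at distinct sites of $h\mathbb Z^3$. They rise by $2\beta$ onto their private lattices with a shunt. Lemma 3.1 separates them from each other and from the processed quadrotors. Their heights stay in $[L,P-2h]$, so they also avoid the stacks.

Each round consists of five moves of size at most $2P$, and each quadrotor moves in exactly one round. This proves property 2. ∎

### 3.4 Routing when the goals are shared

The last manoeuvre is needed only for the centralized result.

**Lemma 3.6.** Let $E\ge g\ge12\delta$. Suppose that the quadrotors have distinct starts and distinct goals in $g\mathbb Z^3$, with sup-norm displacements at most $E$. Then there is a safe joint motion to the goals of duration at most $CU(E)$.

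*Proof.* After at most doubling $E$, assume that it is a multiple of $g$. Translate all quadrotors by $-E(1,1,1)$. Every coordinate of every remaining displacement now lies in $[0,2E]$.

Tile space by half-open cubic blocks of side $G=2^Jg$, with $2E\le G<4E$ and corners in $G\mathbb Z^3$. The goal block of quadrotor $i$ is its current block shifted by $Gv_i$, with $v_i\in\{0,1\}^3$. Apply steps 1 and 2 of Lemma 3.3 with $p=2$, $H=g$ and $K=\sqrt3$. The quadrotors safely reach distinct points of $\frac g2\mathbb Z^3$ in their goal blocks.

Identify the points of this lattice in a block with binary strings of length $d=3(J+1)$, and extend the required assignment to a permutation. By Beneš's theorem [14], every permutation of $\{0,1\}^d$ is a product of $2d-1$ layers, associated with the bits $1,\dots,d,\dots,1$. Each layer exchanges some pairs of strings that differ only in its bit.

A layer displaces each quadrotor by $0$ or $\pm2^jg/2$ along one axis. Perform it in all blocks at once by Lemma 3.3, with $p=3$, $H=g/2$ and $K=2$. Distances stay at least $g/12\ge\delta$. Each scale $j\le J$ occurs at most six times, so the durations sum to at most $CU(E)$, as in Lemma 3.2. ∎

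## 4 Quadrotor model

For the standard rigid-body quadrotor, take $k=4$, constant yaw, and $M_2<g_0$, where $g_0$ is the gravitational acceleration. The thrust per unit mass is $|\ddot x+g_0e_3|$, which lies between $g_0-M_2$ and $g_0+M_2$.

By differential flatness [21], the attitude, angular velocity and torques are smooth functions of acceleration, jerk and snap. They take their hover values when these derivatives vanish. If hovering lies strictly within the rotor limits, then every admissible trajectory respects those limits once $M_2,M_3,M_4$ are small enough. Optimality of flight time below refers to the chosen limits $M_j$.

## 5 Results

**Theorem 5.1.** Let $D\ge\ell=\delta N^{1/3}$, and let $s$ be a profile for $D$ with duration $T_s$. In particular, one may take $T_s=T(D)$.

**(a)** For every $N$ there is an oblivious planner with

$$r\le\sqrt{3/2}\;\delta\,(N^{1/3}+2),\qquad \tau\le\big(1+C(\ell/D)^{1/(3k)}\big)T_s.$$

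**(b)** For every $\eta>0$ and $N\ge N_\eta$ there is an oblivious planner with

$$r\le(\kappa+\eta)\,\delta N^{1/3},\qquad \tau\le\big(1+C_\eta(\ell/D)^{1/(3k)}\big)T_s.$$

In both planners, leg $n$ depends only on the label and on $w(n)$ and $w(n+1)$. If $0\le s\le1$, the leg stays within $C(\ell D^2)^{1/3}$ of the segment joining these waypoints, with $C_\eta$ in place of $C$ in (b).

*Proof.* (a) Let $m$ be the least odd integer with $m^3\ge N$, so that $m<N^{1/3}+2$. Choose any private lattices of period $P=mh\le C\ell$.

Quadrotor $i$ rounds each waypoint to a nearest point of $\Lambda_i$, breaking ties by a fixed rule. The error is at most $\sqrt3P/2=\sqrt{3/2}\,\delta m$. Successive rounded points are at most $D'=D+\sqrt3P$ apart. Join them by Proposition 3.4, with the profile slowed by the factor $D'/D\le1+C\ell/D$. The stated bounds follow.

(b) Round each waypoint to a nearest berth of Proposition 3.5. A leg consists of unpacking from the current berth, a transfer on the private lattices, and the time reversal of unpacking from the next berth. Time reversal preserves both admissibility and safety.

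The transfer has length at most $D'=D+CP$, where $P\le C_\eta\ell$, and is treated as in (a). The other two phases take at most

$$C_\eta U(P)\le C_\eta(\ell/D)^{1/k}T_s$$

and stay within $C_\eta\ell$ of the waypoints. ∎

**Theorem 5.2.** Every oblivious planner satisfies

$$r\ge\kappa\,\delta N^{1/3}-\delta,\qquad \tau\ge(1-2r/D)\,T(D).$$

Even a planner with unrestricted communication obeys the bound on $\tau$, and needs $r\ge(\theta^{-1/3}\kappa-o(1))\,\delta N^{1/3}$ as $N\to\infty$.

*Proof.* Fix $n$, and let $Z_i$ be the set of positions that quadrotor $i$ can have at time $n\tau$, over all its waypoint sequences. Constant sequences show that every point of space is within $r$ of $Z_i$. The sequences of different quadrotors can be chosen independently, so safety forces $\operatorname{dist}(Z_i,Z_j)\ge\delta$ for $i\ne j$.

Choose a maximal $\delta$-separated subset $Y_i\subset Z_i$. The balls of radius $r+\delta$ about $Y_i$ cover space, and the disjoint union of the $Y_i$ is $\delta$-separated. Count the points of this union within $r+\delta$ of a cube of volume $V$. Section 2.3 gives, as $V\to\infty$,

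$$N\,\frac{(\theta-o(1))V}{\omega(r+\delta)^3}\le\frac{(\sqrt2+o(1))V}{\delta^3}.$$

Hence $r+\delta\ge\kappa\delta N^{1/3}$.

For the time bound we may assume $D>2r$. A leg of length $D$ requires a rest-to-rest flight over a distance of at least $D-2r$. Thus $\tau\ge T(D-2r)\ge(1-2r/D)T(D)$.

Finally, if all quadrotors have the same waypoint, any planner must place $N$ separated points in a ball of radius $r$. This gives $N\le(\sqrt2+o(1))\omega r^3/\delta^3$, which is the last assertion. ∎

Now let $N\to\infty$ and $D/\ell\to\infty$, and let $\eta$ tend to zero slowly enough. Theorems 5.1 and 5.2 show that a single planner achieves

$$r=(\kappa+o(1))\,\delta N^{1/3},\qquad \tau=(1+o(1))\,T(D),$$

and that both leading constants are optimal. Communication could reduce the worst-case error asymptotically by a factor of at most $\theta^{1/3}<1.14$.

When the waypoints are already separated, communication removes the error altogether.

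**Theorem 5.3.** There is a constant $S_0$, depending only on $k$, with the following property. Let $S\ge S_0$. Suppose that the starts $y_i$ are pairwise at least $S\delta$ apart, and so are the goals $z_i$. Put $D=\max_i|z_i-y_i|$. For any number of quadrotors, there is a safe admissible rest-to-rest motion to the exact goals of duration at most

$$\big(1+CS^{-1/(3k)}\big)T(D).$$

No such motion takes less than $T(D)$.

*Proof.* The lower bound holds for the quadrotor with the longest displacement alone.

Let $s$ be an optimal profile for $D$, and choose $j$ with $M_jU(D)^j=D$. Taylor's formula and (2.3) give $D|s(t)|\le M_jT(D)^j\le c^kD$. If $D\le S\delta/(4c^k)$, all quadrotors can therefore fly straight with profile $s$, at mutual distances at least $S\delta/2$.

Otherwise choose a prime $p\in(S^{1/3},2S^{1/3}]$, and set $H=p^2\delta$ and $g=p\delta$. For large $S_0$ we have $g\ge12\delta$ and $H\le S\delta/4$. Let $G$ be the least multiple of $H$ exceeding $2D/p$. Since $pH\le8S\delta\le32c^kD$, we have $G\le CD/p$.

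First move each quadrotor to a nearest site of $H\mathbb Z^3$. This is safe, because each moves by less than $S\delta/4$.

Next round $(z_i-y_i)/G$ towards zero to obtain $v_i$. Then $G|v_i|\le D$ and $|v_i|<p/2$. Apply steps 1 and 2 of Lemma 3.3 with profile $s$ and $K=p$. Distances stay at least $H/p^2=\delta$, and the quadrotors reach distinct points of $g\mathbb Z^3$ within $CG$ of their goals.

The points of $g\mathbb Z^3$ nearest to the goals are distinct, and Lemma 3.6 takes the quadrotors there. One last move, of length less than $S\delta/4$, safely reaches the goals. The total time is at most

$$T(D)+CU(G)\le(1+Cp^{-1/k})T(D).\qquad∎$$

Theorem 5.3 also holds in the plane. In Lemma 3.3, use the companion matrix of a quadratic with no root in $\mathbb F_p$, and replace the cross product by the determinant. The proofs of Lemma 3.6 and the theorem are otherwise the same. For $k=1$ this is the continuous model of [6], with a larger separation and ratio $1+\varepsilon$.

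**Corollary 5.4 (boundary surveillance).** Let the waypoints be given by (2.1), with $|\Gamma_{n+1}-\Gamma_n|\le R$. There is $c_0>0$, depending only on $k$, such that the following holds whenever $0<\varepsilon<1$ and $N\le c_0\varepsilon^9(R/\delta)^3$. Use the planner of Theorem 5.1(a), with $D=3R$ and a monotone profile.

1. The motion is safe for every choice of initial conditions.
2. Each quadrotor meets its waypoints to within $\varepsilon R$ and stays within $(1+\varepsilon)R$ of the polygonal contour through the $\Gamma_n$.
3. Independent random seeds give mutually independent trajectories.
4. Suppose that independent Bernoulli generators are used, and that an observer has seen all flights up to time $n\tau$. Any prediction of a quadrotor's position at time $(n+1)\tau$ is correct to within $d$ with probability at most the largest fraction of grid points in a ball of radius $d+r$.

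No planner achieves properties 1 and 2 when $N>(1+4R/\delta)^3$.

*Proof.* For small $c_0$ we have $\ell\le D$, $r\le\varepsilon R$ and $C(\ell D^2)^{1/3}\le\varepsilon R$. By convexity, the segment between successive waypoints lies within $R$ of $[\Gamma_n,\Gamma_{n+1}]$. Theorem 5.1 now gives properties 1 and 2.

Each trajectory is a function of its own seed, which gives property 3.

The flights up to time $n\tau$ depend only on waypoints of index at most $n$. They are therefore independent of the uniform grid point $w_i(n+1)$. A prediction within $d$ of the next position is within $d+r$ of that grid point, which gives property 4.

Finally, at time $n\tau$ all quadrotors must lie within $2R$ of $\Gamma_n$. Comparing volumes of balls gives $N\le(1+4R/\delta)^3$. ∎

## 6 Real-world implications

Tracking and timing errors can be absorbed into $\delta$. Suppose that position errors are at most $e$, that clocks differ by at most $t_0$, and that $M_1<\infty$. Planning with $\delta=\delta_0+2e+M_1t_0$ then guarantees an actual separation of $\delta_0$.

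The clock itself is essential. If safety were required under arbitrary clock offsets, the paths would have to be $\delta$ apart as sets. Give $N\ge2$ quadrotors the same leg, of length $D>2r$. Every path meets the sphere of radius $r$ about the first waypoint. The meeting points are centres of disjoint caps of area $\pi\delta^2/4$, so $r\ge\delta\sqrt N/4$. Synchronization is thus what lowers the exponent from $1/2$ to $1/3$.

For a sense of scale, take $N=1000$ and $\delta=0.5$ m. The formula in the proof of Theorem 5.1(a), with $m=11$, gives an error below $6.8$ m. Theorem 5.2 shows that no oblivious planner achieves $2.6$ m.

The constants in the time bounds are large, especially $C_\eta$. Part (b) of Theorem 5.1 determines the theoretical limit and is not intended for direct use. For moderate $D/\ell$, rounding followed by Lemma 3.2 alone has the error of part (a) and a leg time of at most $CT(D)$, at the price of repeated stops and wider detours.

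The quadrotors must start at their assigned initial positions, and the region they sweep must be free of obstacles. Exact unpredictability also assumes ideal random seeds. No simulations or flight tests are reported.

## 7 Conclusion

Mutually independent hyperchaotic trajectories can share one contour with a proof that they never collide, and labels and a common clock are enough to achieve this. The least possible waypoint error is asymptotically $\kappa\delta N^{1/3}$. It can be attained together with the flight time of a lone quadrotor, to leading order. The resulting team size has the order of the volume bound.

Open directions are the optimal second-order term in the flight time, smaller constants at moderate scales, and the extension from derivative limits to the full rotor constraints.

## References

1. Harisankar R, A. Kaushik, S. S. Muni. Path planning for multi-quadrotor 3D boundary surveillance using non-autonomous discrete memristor hyperchaotic system. arXiv:2410.05215, 2024.
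2. D.-I. Curiac, C. Volosencu. A 2D chaotic path planning for mobile robots accomplishing boundary surveillance missions in adversarial conditions. *Commun. Nonlinear Sci. Numer. Simul.* 19, 2014.
3. P. S. Gohari, H. Mohammadi, S. Taghvaei. Using chaotic maps for 3D boundary surveillance by quadrotor robot. *Appl. Soft Comput.* 76, 2019.
4. A. V. Borkar et al. Reconfigurable formations of quadrotors on Lissajous curves for surveillance applications. arXiv:1812.04904, 2018.
5. B. Tu, M. Rasouli. Chaotically paced transit of an embedded-leader swarm with local spring-damper formation control. arXiv:2609.18014, 2026.
6. E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, C. Scheffer. Coordinated motion planning: reconfiguring a swarm of labeled robots with bounded stretch. *SIAM J. Comput.* 48, 2019.
7. J. Yu. Constant factor time optimal multi-robot routing on high-dimensional grids in mostly sub-quadratic time. arXiv:1801.10465, 2018.
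8. T. Guo, J. Yu. Sub-1.5 time-optimal multi-robot path planning on grids in polynomial time. *Robotics: Science and Systems*, 2022.
9. S. Bandyapadhyay, W. Lochet, S. Saurabh, J. Xue. FPTAS for polygonal multi-robot motion planning. arXiv:2610.20244, 2026.
10. J. Li, R. Zhang, G. Zardini. Real-time kinodynamic multi-agent motion planning. arXiv:2611.29548, 2026.
11. G. Schildbach. Contingency model-based control (CMC) for communicationless cooperative collision avoidance in robot swarms. arXiv:2512.20391, 2025.
12. X. Chen, M. Li, X. Lin, Y. Yin, F. He. Rhythmic control of automated traffic, Part I. *Transp. Sci.* 55, 2021.
13. SkyGrid: energy-flow optimization at harmonized aerial intersections. arXiv:2406.13817, 2024.
14. V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.
15. Q. Xu et al. Constant-overhead fault-tolerant quantum computation with reconfigurable atom arrays. *Nature Physics* 20, 2024.
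16. J. André. Über nicht-Desarguessche Ebenen mit transitiver Translationsgruppe. *Math. Z.* 60, 1954.
17. T. C. Hales. A proof of the Kepler conjecture. *Ann. of Math.* 162, 2005.
18. S. Graf, H. Luschgy. *Foundations of Quantization for Probability Distributions*. Lecture Notes in Mathematics 1730, Springer, 2000.
19. H. S. M. Coxeter, L. Few, C. A. Rogers. Covering space with equal spheres. *Mathematika* 6, 1959.
20. R. P. Bambah. On lattice coverings by spheres. *Proc. Nat. Inst. Sci. India* 20, 1954.
21. D. Mellinger, V. Kumar. Minimum snap trajectory generation and control for quadrotors. *IEEE ICRA*, 2011.
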